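\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\xb{{\mathbf{x}}}
\def\ab{{\mathbf{a}}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\supp{\mathrm{supp}}
\def\Simp{\mathrm{Simp}}

\begin{document}

\title[Simplicial subclutters via a direct sum]{Multigraded Betti numbers of simplicial subclutters via a direct sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal associated to a uniform clutter, and let $J$ be the ideal obtained after removing a circuit which contains a simplicial element. Bigdeli and Yazdan Pour expressed the multigraded Betti numbers of $J$ through those of $I$. We give a short proof of their formula. Modulo one variable, the module $J$ is the direct sum of $I$ and a cyclic module, and so the Betti numbers add. The proof uses no simplicial homology, splitting theorem, mapping cone or long exact sequence.
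\end{abstract}

\maketitle

\section*{Introduction}

A common way to study the resolution of a monomial ideal is to add its generators one at a time. The difficulty is that a new generator does not only create syzygies: it may also make old ones redundant. For the ideal $I$ generated by the non-circuits of a uniform clutter $\C$, adding the generator $\xb_F$ amounts to removing the circuit $F$ from $\C$. Bigdeli, Yazdan Pour and Zaare-Nahandi \cite[Theorem~2.1]{BYZ} showed that the non-linear Betti numbers do not change if $F$ contains a simplicial element $e$ of $\C$. Under the same hypothesis, Bigdeli and Yazdan Pour \cite[Theorem~2.4]{BY} determined every multigraded Betti number of $J=I+(\xb_F)$ from those of $I$. Later, Lu \cite{Lu} related simplicial elements to strongly linear monomials and obtained results of this kind for monomial ideals which need not be square-free.

Two proofs of the formula are given in \cite{BY}. The first combines Hochster's formula with several Mayer--Vietoris sequences. The second, which follows a remark of H\`a, is shorter, but it leaves the homological work to the splitting theorem of Eliahou and Kervaire \cite{EK}, in its multigraded form \cite{Fa, FHV}. A third proof can be assembled from Sharifan's criterion for the minimality of a mapping cone \cite[Theorem~2.4]{Sh}. Each of these arguments passes through a long exact sequence or a cone in which cancellation might occur, and then rules the cancellation out.

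\medskip
In this paper we give a proof in which the question of cancellation does not arise. Write $F=e\cup\{v\}$, and let $M$ be the cyclic module $J/I$. We observe that
\[
J/x_vJ\ \cong\ I/x_vI\ \oplus\ M/x_vM.
\]
The reason is that the relations which tie $\xb_F$ to the old generators are generated by those of the form $x_j\cdot \xb_F=x_v\cdot(x_j\xb_e)$, whose right-hand sides disappear modulo $x_v$. Reduction modulo a non-zero-divisor preserves Betti numbers, and $M$ is resolved by a Koszul complex, so the formula follows at once. These last two facts are classical, and the combinatorial input, namely the inclusions \eqref{sandwich} below, goes back to \cite[Section~2]{BYZ}. The contribution of this paper is the direct sum, which to our knowledge has not been used for this problem.

\medskip
Section~\ref{prelim} contains the definitions and the two classical facts. In Section~\ref{main section} we establish the direct sum (Proposition~\ref{direct sum}) and deduce the formula (Theorem~\ref{main}), over any field and without using any result of the papers mentioned above. We then compare the argument with the earlier ones and pass to arbitrary simplicial subclutters (Corollary~\ref{subclutters}).

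\section{Preliminaries}\label{prelim}

We fix a field $\KK$ and give $S=\KK[x_1,\ldots,x_n]$ its usual $\ZZ^n$-grading, so that the degree $\deg u$ of a monomial $u$ is its exponent vector. For $T\subseteq[n]=\{1,\ldots,n\}$ put $\xb_T=\prod_{j\in T}x_j$. For $\ab\in\ZZ^n$ put $|\ab|=\sum_j a_j$ and $\supp(\ab)=\{j\colon a_j\neq0\}$. We call $\ab$ \emph{square-free} if $\ab\in\{0,1\}^n$.

\subsection{Multigraded Betti numbers}
A finitely generated multigraded $S$-module $L$ has a minimal multigraded free resolution, unique up to isomorphism. The number of copies of $S(-\ab)$ in its $i$-th term is denoted by $\beta_{i,\ab}(L)$. If $y$ is one of the variables, the polynomial ring $\bar S=S/(y)$ inherits the $\ZZ^n$-grading, and we write $\beta^{\bar S}_{i,\ab}$ for Betti numbers over $\bar S$. Over either ring, Betti numbers are additive on direct sums.

The first fact that we need is the following standard lemma (cf.\ \cite[Proposition~1.1.5]{BH}). We include its proof for completeness.

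\begin{lem}\label{reduction}
If the variable $y$ is a non-zero-divisor on $L$, then $\beta_{i,\ab}(L)=\beta^{\bar S}_{i,\ab}(L/yL)$ for all $i$ and $\ab$.
\end{lem}

\begin{proof}
Reduce a minimal free resolution $\cdots\to L_1\to L_0\to L\to0$ modulo $y$. The shifts and the minimality are retained, so only exactness has to be checked. If $\partial z=yw$, then $y\,\partial w=0$. Hence $\partial w=0$, and $w=\partial w'$ for some $w'$. Thus $z-yw'$ is a cycle, and therefore a boundary.
\end{proof}

The second fact is that, for $V\subseteq[n]$, the Koszul complex on the variables $x_j$ with $j\in V$ is the minimal free resolution of $S/(x_j\colon j\in V)$; see \cite[Section~1.6]{BH}. Its $i$-th term is
\begin{equation}\label{koszul}
\bigoplus_{T\subseteq V,\ |T|=i}S(-\deg\xb_T).
\end{equation}

\subsection{Clutters and simplicial elements}
A \emph{$d$-uniform clutter} $\C$ on $[n]$ is a family of $d$-subsets of $[n]$, which are called its \emph{circuits}. The remaining $d$-subsets form the clutter $\bar\C$, and the ideal associated to $\C$ is
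\[
I(\bar\C)=(\xb_G\colon G\in\bar\C).
\]
A \emph{clique} of $\C$ is a subset of $[n]$ which contains no member of $\bar\C$.

\begin{defn}[\cite{BYZ}]
The \emph{closed neighborhood} of a $(d-1)$-subset $e$ of $[n]$ is
\[
N_\C[e]=e\cup\{j\in[n]\colon e\cup\{j\}\in\C\}.
\]
If $N_\C[e]$ is a clique, then $e$ is called \emph{simplicial} over $\C$, and we write $e\in\Simp(\C)$.
\end{defn}

\section{The direct sum and the Betti formula}\label{main section}

Throughout this section $\C$ is a $d$-uniform clutter on $[n]$, $e\in\Simp(\C)$, and $F=e\cup\{v\}$ is a circuit of $\C$. We set
\[
I=I(\bar\C),\qquad y=x_v,\qquad u=\xb_F=y\,\xb_e,\qquad J=I+(u).
\]
The clique $N=N_\C[e]$ divides the variables into two groups, which generate a subring and an ideal of $S$:
\[
R=\KK[x_j\colon j\in N],\qquad P=(x_j\colon j\notin N).
\]
Thus $S=P\oplus R$ as $R$-modules, and $y,u\in R$ because $F\subseteq N$. Finally, let $M=(S/P)(-\deg u)$.

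\subsection{Removing one circuit}
The whole argument rests on the following observation.

\begin{prop}\label{direct sum}
One has $I:u=P$, and there is an isomorphism of multigraded $S/(y)$-modules
\[
J/yJ\cong I/yI\oplus M/yM.
\]
\end{prop}

\begin{proof}
If $j\notin N$, then $e\cup\{j\}\in\bar\C$. Also, every member of $\bar\C$ has a vertex outside the clique $N$. In other words,
\begin{equation}\label{sandwich}
\xb_eP\subseteq I\subseteq P.
\end{equation}
Multiplying the first inclusion by $y$, and combining the second with $uR\subseteq R$, we get
\begin{equation}\label{two facts}
uP\subseteq yI\qquad\text{and}\qquad I\cap uR=0.
\end{equation}
Since $S=P\oplus R$, it follows that $I:u=P$ and that $J=I\oplus uR$ as multigraded $R$-modules. As $y\in R$, this gives
\[
J/yJ=I/yI\ \oplus\ uR/yuR.
\]
The first summand is the image of the ideal $I$, so it is an $S$-submodule. The second is an $R$-submodule which is annihilated by $P$, because $uP\subseteq yJ$. Hence it is an $S$-submodule as well, isomorphic to $\big(S/(P+(y))\big)(-\deg u)=M/yM$.
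\end{proof}

The formula of Bigdeli and Yazdan Pour can now be read off.

\begin{thm}[{\cite[Theorem~2.4]{BY}}]\label{main}
Let $\C$ be a $d$-uniform clutter on $[n]$, let $I=I(\bar\C)$, and let $u=\xb_F$, where $F\in\C$ contains some $e\in\Simp(\C)$. For every $i\geq0$ and every $\ab\in\ZZ^n$,
\[
\beta_{i,\ab}(I+(u))=\beta_{i,\ab}(I)+
\begin{cases}
1,&\text{if $\ab$ is square-free, $|\ab|=d+i$, $F\subseteq\supp(\ab)$}\\
  &\quad\text{and $(x_j\colon j\in\supp(\ab)\setminus F)\subseteq I:u$,}\\[2pt]
0,&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
The variable $y$ is a non-zero-divisor on the ideals $I$ and $J$, and also on $M$, since $P$ is prime and $y\notin P$. So Lemma~\ref{reduction} and Proposition~\ref{direct sum} give
\begin{equation}\label{additive}
\beta_{i,\ab}(J)=\beta_{i,\ab}(I)+\beta_{i,\ab}(M).
\end{equation}
By \eqref{koszul}, $\beta_{i,\ab}(M)$ equals $1$ if $\ab=\deg(\xb_F\xb_T)$ for an $i$-subset $T$ of $[n]\setminus N$, and equals $0$ otherwise. Since $F\subseteq N$ and $[n]\setminus N=\{j\colon x_j\in I:u\}$, this is the stated condition.
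\end{proof}

The condition that $\ab$ be square-free is not printed in the statement in \cite{BY}, but it is implicit in the use of Hochster's formula there. The following example illustrates the proof, and shows that the statement has to be read in this way.

\begin{ex}
Let $\C=\{\{1,2\},\{2,3\}\}$ on $[3]$, with $e=\{1\}$ and $F=\{1,2\}$. Then $I$ is generated by $g=x_1x_3$, while $u=x_1x_2$, $y=x_2$ and $P=(x_3)$. The module $J$ is presented by the generators $g,u$ and the single relation $x_3u=x_2g$. Modulo $x_2$ this relation becomes $x_3u=0$, which no longer involves $g$. This is the direct sum of Proposition~\ref{direct sum}.

The relation has degree $(1,1,1)$, so $\beta_{1,\ab}(J)=0$ for $\ab=(2,1,0)$. For $i=1$, this vector meets every condition in the first case of Theorem~\ref{main} except that of being square-free.
\end{ex}

\begin{rem}
The equality $I:u=P$ is known; see \cite[Lemma~2.8(b)]{BY} and \cite[Theorem~3.1]{Do}. By itself it does not imply \eqref{additive}. Indeed, for $I=(x_1x_4x_5,x_2x_3x_5)$ and $u=x_3x_4x_5$ one has $I:u=(x_1,x_2)$, and yet the syzygy of $I$ becomes redundant in $I+(u)$ \cite[Example~1.2]{BY}. What is missing there is a single variable $y$ with $u\,(I:u)\subseteq yI$.

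The two algebraic proofs recalled in the introduction also use such a variable, and they also end with the Koszul complex. They differ from ours in the step between. In the splitting proof, $y$ makes $x_ju\mapsto(x_j\xb_e,u)$ a splitting function. The theorem of Eliahou and Kervaire lifts this function to maps of Taylor complexes, shows that these maps vanish on $\mathrm{Tor}$, and applies a long exact sequence (see \cite[Lemmas~4.1 and 4.4]{Ng} for an account). In Sharifan's argument, the map $S/P\to S/I$ given by $\xb_e$ is lifted to a map $\psi$ of minimal resolutions. One then uses that the cone of $y\psi$ resolves $S/J$, and checks that it is minimal. In the proof above no map between resolutions is constructed: its place is taken by the equality $J=I\oplus uR$, which merely sorts the monomials of $J$ into two sets.
\end{rem}

\begin{rem}
The proof of \eqref{additive} uses only \eqref{two facts} and $y\in R$. These hold whenever $I$ is a monomial ideal, $w$ is a monomial for which $P=I:w$ is generated by variables, $R$ is the polynomial ring in the other variables, and $u=yw$ for a variable $y$ of $R$. So the same proof applies to ideals which are neither square-free nor generated in one degree. For the Betti formula beyond the square-free case, compare \cite{Lu} and \cite[Theorem~2.4]{Sh}.
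\end{rem}

\subsection{Simplicial subclutters}
Following \cite[Definition~2.1]{BY}, a clutter $\D\subsetneq\C$ is a \emph{simplicial subclutter} of $\C$ if it is reached from $\C$ by repeating this step: choose a simplicial element of the current clutter, and remove some of the circuits containing it.

The circuits may be removed one at a time. Indeed, once $F=e\cup\{v\}$ is removed, the closed neighborhood of $e$ is $N\setminus\{v\}$. This set does not contain $F$, so it is still a clique, and $e$ is still simplicial. Hence we may write $\C\setminus\D=\{F_1,\ldots,F_m\}$, where $F_k$ contains an element $e_k$ which is simplicial over $\C\setminus\{F_1,\ldots,F_{k-1}\}$. Let $N_k$ be the closed neighborhood of $e_k$ in that clutter.

\begin{cor}[{compare \cite[Theorem~2.1]{BYZ} and \cite[Corollary~2.7]{BY}}]\label{subclutters}
With this notation,
\[
\sum_{i,\ab}\Big(\beta_{i,\ab}\big(I(\bar\D)\big)-\beta_{i,\ab}\big(I(\bar\C)\big)\Big)\,t^i\xb^{\ab}
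=\sum_{k=1}^m\xb_{F_k}\prod_{j\notin N_k}(1+tx_j)
\]
as polynomials with integer coefficients. In particular, the $\ZZ$-graded Betti numbers $\beta_{i,j}$ of the two ideals agree for $j\neq i+d$, and
\[
\beta_{i,i+d}\big(I(\bar\D)\big)=\beta_{i,i+d}\big(I(\bar\C)\big)+\sum_{k=1}^m\binom{n-|N_k|}{i}.
\]
\end{cor}

\begin{proof}
By \eqref{additive} and \eqref{koszul}, the removal of $F_k$ contributes the $k$-th summand of the first formula. For the remaining assertions, set $x_1=\cdots=x_n$ and compare coefficients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
M. Bigdeli and A. A. Yazdan Pour, \emph{Multigraded minimal free resolutions of simplicial subclutters}, arXiv:2010.01012 (2020).

\bibitem{BYZ}
M. Bigdeli, A. A. Yazdan Pour and R. Zaare-Nahandi, \emph{Stability of Betti numbers under reduction processes: towards chordality of clutters}, J. Combin. Theory Ser. A \textbf{145} (2017), 129--149; arXiv:1508.03799.

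\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Do}
A. Dochtermann, \emph{Exposed circuits, linear quotients, and chordal clutters}, arXiv:1812.08128 (2018).

\bibitem{EK}
S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{Fa}
G. Fatabbi, \emph{On the resolution of ideals of fat points}, J. Algebra \textbf{242} (2001), 92--108.

\bibitem{FHV}
C. A. Francisco, H. T. H\`a and A. Van Tuyl, \emph{Splittings of monomial ideals}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3271--3282; arXiv:0807.2185.

\bibitem{Lu}
D. Lu, \emph{Linear resolutions and quasi-linearity of monomial ideals}, arXiv:2202.10147 (2022).

\bibitem{Ng}
H. D. Nguyen, \emph{Betti splittings for powers of sums of ideals}, arXiv:1605.09621 (2016).

\bibitem{Sh}
L. Sharifan, \emph{Minimal free resolution of monomial ideals by iterated mapping cone}, arXiv:1708.08370 (2017).

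\end{thebibliography}

\end{document}
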